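\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\liet}{\mathfrak{t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\KS}{\mathbf{K}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\pt}{\mathrm{pt}}
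\newcommand{\extp}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Lev}{Lev}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Eig}{Eig}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Multiplicative higher twists]{Multiplicative higher twists of equivariant $K$-theory\\ over compact Lie groups}
\author{Claude}
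\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact, simple, simply connected Lie group. We classify the higher twists of localised $G$-equivariant $K$-theory over $G$ that are compatible with the group multiplication up to coherent homotopy. They correspond bijectively to \emph{higher levels}: Weyl-equivariant homomorphisms from the coroot lattice to the units of the localised representation ring of a maximal torus, subject to one congruence. We then prove that every exponential functor twist over $SU(n)$ is multiplicative. After tensoring with $\cO_\infty$ the multiplication is an isomorphism of $C^*$-algebra bundles. This answers the question of Evans and Pennig about the origin of the ring structure on higher twisted $K$-theory: it is a Pontryagin product. Under a finiteness condition the product is part of a two-dimensional topological field theory, for which we prove a Verlinde formula.
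\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a compact, simple and simply connected Lie group, acting on itself by conjugation. The theorem of Freed, Hopkins and Teleman \cite{FHT1,FHT3} expresses the Verlinde ring of the loop group at level $k$ as a twisted equivariant $K$-group,
\[
	R_k(G) \cong {}^{\tau}K_G^{\dim G}(G)\ .
\]
The right hand side is a ring for a geometric reason. Write $\mu,p_1,p_2\colon G\times G\to G$ for the multiplication and the projections. The gerbe $\tau$ is \emph{multiplicative}: there is a coherently associative equivariant isomorphism
\begin{equation}\label{eqn:mult}
	p_1^*\tau\otimes p_2^*\tau\ \cong\ \mu^*\tau\ .
\end{equation}
Push-forward along $\mu$ then gives the fusion product, which is part of a two-dimensional topological field theory \cite{FHTor}. Multiplicative gerbes are classified by $H^4(BG;\Z)\cong\Z$ \cite{CJMSW,Wal}, and up to a shift this integer is the level.

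Gerbes are only the simplest twists of $K$-theory. The general ones are bundles of rank one module spectra \cite{ABGHR}, and Dadarlat and Pennig \cite{DP} realised them by bundles of strongly self-absorbing $C^*$-algebras. Equivariant versions of their theory are due to Bianchi and Pennig \cite{BP} for cyclic groups and to Kamikawa \cite{Kam} for bases with trivial action. In \cite{EP1} Evans and Pennig attached to each exponential functor $F$ an equivariant Fell bundle over $SU(n)$, which generalises the basic gerbe. They computed its $K$-theory for $n=2$ and rationally for $n=3$, and later, in a graded setting, rationally for all $n$ \cite{EP2}. Each time the answer was a quotient ring of a localisation of $R(G)$.

One of the main problems posed in \cite{EP1} is whether this ring structure is caused by a structure like \eqref{eqn:mult} on the twist itself. An approach is sketched in \cite{EP2}. For gerbes, the isomorphism \eqref{eqn:mult} exists because $H^3_G(G\times G;\Z)$ is just $\Z^2$. No such argument is available for higher twists, and we will see that from rank three onwards there are twists for which \eqref{eqn:mult} fails. The closest earlier result is due to Teleman \cite{Tel1}, who obtained Frobenius algebras over $\C[[t]]$ from higher twists that are formal deformations of a gerbe.

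In this paper we determine all multiplicative higher twists, for all $G$, and use the result to solve the problem. Let $T$ be a maximal torus with coroot lattice $\Lambda$, Weyl group $W$ and highest root $\theta$. Fix a multiplicative set $S\subset R(G)\setminus\{0\}$ and put $R_S(T)=S^{-1}R(T)$. A \emph{higher level} is a $W$-equivariant homomorphism
\begin{equation}\label{eqn:level}
	\kappa\colon\Lambda\to R_S(T)^\times\qquad\text{with}\qquad \kappa(\theta^\vee)\equiv 1 \pmod{1-e^{\theta}}\ .
\end{equation}
Every twist of $KU_G[S^{-1}]$ over $G$ has such a level, namely its monodromy along $T$. Our results are the following.
\begin{itemize}
	\item Every higher level belongs to exactly one multiplicative twist (Thm.~\ref{thm:classification}). This holds integrally and includes all higher coherences. If nothing is inverted, the multiplicative twists are exactly the gerbes (Cor.~\ref{cor:classical}).
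	\item Every exponential functor twist over $SU(n)$ is multiplicative (Thm.~\ref{thm:exp}). Its level is $\kappa(\lambda)=\prod_iF(t_i)^{\lambda_i}$. After tensoring with $\cO_\infty$, the associated bundle $\cA$ of $C^*$-algebras carries equivariant isomorphisms $\cA_g\otimes\cA_h\to\cA_{gh}$ that are associative up to coherent homotopy.
	\item The ring structure found in \cite{EP1} is the resulting Pontryagin product (Thm.~\ref{thm:ring} and Sec.~\ref{subsec:examples}).
	\item If the $K$-group of a multiplicative bundle is free of finite rank over a subring of $\Q$, then push-forward and pull-back along $\mu$ make it a Frobenius algebra (Thm.~\ref{thm:TFT}). At regular points its handle element is
	\[
		\det\left(\partial\log\kappa\right)\Big/\prod\nolimits_{\alpha}(1-e^{\alpha})\ .
	\]
\end{itemize}
In contrast to the classical case, these rings need not come from fusion categories. Example~\ref{ex:SU3} shows this for $SU(3)$.

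Two qualifications are in order. The factor $\cO_\infty$ does not change the twist or its $K$-theory, but we do not know whether the bundle isomorphisms exist without it. Moreover, for functors that are not symmetric, one ordering convention in \cite{EP1} has to be changed to make the Fell bundle continuous (Remark~\ref{rem:order}).

Several ideas are taken from earlier work. The spectrum of the equivariant $K$-homology of $\Omega G$ was described over $\C$ by Bezrukavnikov, Finkelberg and Mirkovi\'c \cite{BFM}, and congruences of the type \eqref{eqn:level} appear there and in \cite{LSS}. The view of levels and of Euler classes of index bundles as sections of that space is Teleman's \cite{Tel2,Tel3}. Douglas \cite{Dou} used the bar construction on $\Omega G$ to compute twisted $K$-homology. Lifting homotopy multiplicative maps by a parity argument follows Chadwick and Mandell \cite{CM}. For formal deformations, the determinant above appears in \cite{Tel1,TW}.

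The paper is organised as follows. Section~2 sets up twists and relates them to bundles of $C^*$-algebras. Section~3 contains the classification, Section~4 treats exponential functors, and Section~5 constructs the ring and the field theory.

\subsection*{Roadmap to the main results}
The algebra $A=K_0^G(\Omega G)$ governs the whole argument. Its characters are the higher levels (Lemma~\ref{lem:levels}), and $\Tor^A$ is an exterior algebra (Lemma~\ref{lem:Tor}). This determines the twists over all powers of $G$ and shows that they are detected on the maximal torus (Prop.~\ref{prop:all_twists}). The obstructions to multiplicativity then lie in the cobar cohomology of an exterior coalgebra, where they vanish for degree reasons.

Over the maximal torus an exponential functor twist is a flat bundle of AF-algebras (Lemma~\ref{lem:flat}). Invariant traces force it to be a sum of twists pulled back from circles (Lemma~\ref{lem:trace}), and such twists satisfy \eqref{eqn:mult}.

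\section{Preliminaries}
Throughout, $G$ is compact, connected, simple and simply connected, of rank $r$, and $\liet$ is the Lie algebra of $T$. We write $R=R(G)$, $R_S=S^{-1}R$, and $R_S(H)=S^{-1}R(H)$ for a closed subgroup $H$. The fraction field of $R(T)$ is denoted by $\bF$. Limits, colimits and fibre products of spaces and spectra are meant in the homotopical sense.

The following facts hold for every compact simply connected group. The ring $R$ is a polynomial ring, and $R(T)$ is free over $R=R(T)^W$ \cite{Ste}. If $Y,Z$ are finite $G$-complexes and $KU_G^*(Z)$ is projective, then Hodgkin's K\"unneth theorem (see \cite{RS}) gives $KU_G^*(Z\times Y)=KU^*_G(Z)\otimes_RKU_G^*(Y)$. In particular $KU_T^*(Y)=R(T)\otimes_RKU_G^*(Y)$.

\subsection{Twists of localised equivariant $K$-theory}
Let $\KS^G$ be the lax symmetric monoidal functor of \cite{DEKM} from separable $G$-$C^*$-algebras to spectra. Its homotopy groups are the equivariant $K$-groups. A \emph{cell} is a $G$-space $Y=\Delta^m\times G/H$. For a cell, $\KS(Y)=\KS^G(C(Y))[S^{-1}]$ is an even periodic $E_\infty$-ring with $\pi_0=R_S(H)$.

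For a $G$-space $X$ let $\cC_X$ be the category of cells over $X$ and all $G$-maps over $X$. Then $X\simeq\colim_{Y\in\cC_X}Y$, and we put
\[
	K^q(X)=\pi_{-q}\lim_{Y\in\cC_X}\KS(Y)\ ,\qquad \gl^q(X)=\pi_{-q}\lim_{Y\in\cC_X}gl_1\KS(Y)\ .
\]
These are cohomology theories on $G$-spaces, represented by diagrams of spectra over the orbit category. For finite complexes $K^*(X)=S^{-1}KU_G^*(X)$. For an $H$-space $X$ we write $K^*_H(X)$ and $\gl_H^*(X)$ for the groups of $G\times_HX$. Since $GL_1$ preserves limits,
\begin{equation}\label{eqn:coeff}
	\gl^0(X)=K^0(X)^\times\ ,\qquad \gl^q(X)=K^q(X)\quad\text{for }q<0\ .
\end{equation}
Moreover, $\gl^q(G/H)=0$ for $q>0$.

A \emph{locally trivial twist} $\tau$ over $X$ is a diagram of free rank one $\KS(Y)$-modules, $Y\in\cC_X$, whose structure maps become equivalences after base change. Isomorphism classes of these form the group $\gl^1(X)$ under the tensor product \cite{ABGHR}. The limit of the diagram is a spectrum $\KS^\tau(X)$ with homotopy groups $K^{\tau+*}(X)$. A trivialisation of $\tau$ is the same as a \emph{Thom class}, that is, an element of $K^\tau(X)$ that is a generator over every cell. By induction over cells, $K^{\tau+*}$ inherits from $KU_G^*$ the Thom isomorphism, the projective bundle theorem and the K\"unneth formula above.

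\begin{lemma}\label{lem:cyclic}
	Let $f\colon X'\to X$ be a $G$-map that is a weak equivalence on the fixed points of every topologically cyclic closed subgroup. Then $f^*$ is an isomorphism on $K^{\tau+*}$ for every $\tau\in\gl^1(X)$. It is bijective on $\gl^q$ for $q\leq0$ and injective on $\gl^1$.
\end{lemma}

\begin{proof}
	Write $X$ as a colimit of cells and pull back. This reduces the first claim to $X=G/H$ and $\tau=0$. Then $X'=G\times_HZ$, where $Z^C$ is weakly contractible for all topologically cyclic $C\subset H$. For an $H$-space $Y$ let $h^*(Y)$ be the relative $K_H^*$-group of $Y\times Z\to Y$. We must show $h^*(\pt)=0$. By the descending chain condition on closed subgroups, we may assume $h^*(H/H')=0$ for all $H'\neq H$. Then $h^*(Y)=0$ whenever $Y^H=\emptyset$, and it suffices to find such a $Y$ for which $h^*(\pt)\to h^*(Y)$ is injective.

	If $H$ is topologically cyclic, let $Y$ be the universal space for the family of proper subgroups. The square formed by $Y\times Z$, $Y$, $Z$ and $\pt$ is a pushout on all fixed points, so $h^*(\pt)=h^*(Y)$. If $H$ is not abelian, take the projective space of an irreducible representation of dimension at least two. Otherwise $H$ surjects onto some $(\Z/p)^2$. The sum of the non-trivial characters of this quotient has Euler class zero, and we take its unit sphere.

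	The claim for $q\leq 0$ follows from \eqref{eqn:coeff}. If $f^*\tau=0$, there are Thom classes $u_\pm$ for $\pm f^*\tau$ with $u_+u_-=1$. They come from classes on $X$ with product $1$, and these are again Thom classes.
\end{proof}

\subsection{Twists over $G$}
An equivariant gerbe over $G$ need not be equivariantly trivial on each conjugacy class, so $\gl^1(G)$ can be too small. The remedy is to describe twists through the loop group, as one does for gerbes.

For a based $G$-space $X$ let $X^\circ=B\Omega X$ be the realisation of the \v{C}ech nerve $s\mapsto(\Omega X)^s$ of $\pt\to X$. The space $(X^\circ)^H$ is the base point component of $X^H$, and $X\mapsto X^\circ$ preserves finite products. Centralisers of elements of $G$ are connected, so Lemma~\ref{lem:cyclic} applies to $(G^k)^\circ\to G^k$.

\begin{definition}
	The group of \emph{higher twists} over $G^k$ is $\Tw(G^k)=\gl^1((G^k)^\circ)$. For such a twist $\tau$ and a $G$-space $Y$ over $G^k$ we define $K^{\tau+*}(Y)=K^{\tau+*}(Y\times_{G^k}(G^k)^\circ)$.
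\end{definition}

Thus a higher twist over $G$ is an equivariant loop map from $\Omega G$ to the units of $K$-theory. By Lemma~\ref{lem:cyclic}, $\gl^1(G^k)$ is a subgroup of $\Tw(G^k)$, and the two definitions of twisted $K$-theory agree on it. Every cell over $G^\circ$ deforms to the base point, so every equivariant gerbe defines a higher twist.

\begin{lemma}\label{lem:loc_triv}
	For $G=SU(n)$ and $G=Sp(n)$ we have $\Tw(G)=\gl^1(G)$.
\end{lemma}

\begin{proof}
	Let $\tau\in\Tw(G)$. For $Y\in\cC_G$ put $Y'=Y\times_GG^\circ$. We claim that $\tau$ is trivial on $Y'$. Up to homotopy $Y\to G$ factors through the conjugacy class $G/H$ of a vertex of the alcove, so we may assume $Y=G/H$. Then $Y'=G\times_HZ$, and $Z\to\pt$ is a weak $T$-equivalence because the vertex lies in the connected group $T$. For the groups in question $H$ is simply connected. Hence
	\[
		R(T)\otimes_{R(H)}K_H^{\pm\tau}(Z)=K_T^{\pm\tau}(Z)\cong R_S(T)\ .
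	\]
	By faithful flatness $K_H^{\pm\tau}(Z)$ is an invertible module over the factorial ring $R_S(H)$, so it has a generator $u_\pm$. The product $u_+u_-\in K_H^0(Z)=R_S(H)$ becomes a unit in $R_S(T)$, and so it is a unit. Therefore $u_+$ is a Thom class.

	By the claim and Lemma~\ref{lem:cyclic}, $Y\mapsto\KS^\tau(Y')$ is a locally trivial twist over $G$. It pulls back to $\tau$, because $Y'\simeq Y$ for cells over $G^\circ$.
\end{proof}

\subsection{Bundles of $C^*$-algebras}\label{subsec:bundles}
Suppose that $S$ is generated by a non-zero unitary representation $U$. Let $\sM=\End(U)^{\otimes\infty}$, so that $K_0^H(\sM)=R_S(H)$ and $K_1^H(\sM)=0$. Let $\bK_G$ be the compact operators on $L^2(G)\otimes\ell^2$. Equip $\cO_\infty$ with the quasi-free action given by the same Hilbert space, and let $\cO$ be its infinite tensor power. The algebra underlying $\cO$ is again $\cO_\infty$, and $\C\to\cO$ is a $KK^G$-equivalence \cite{Pim,GS}.

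Let $D$ be $\sM\otimes\bK_G$ or $\sM\otimes\cO\otimes\bK_G$. Then $D\otimes D\cong D$ equivariantly. A \emph{$D$-bundle} over $X$ is an equivariant bundle of $C^*$-algebras that is isomorphic to the product bundle with fibre $D$ over the members of a cover by invariant open sets. Such a bundle $\cA$ is trivial over each cell. Hence $Y\mapsto\KS^G(C(Y,\cA))$ is a locally trivial twist, and this construction takes tensor products to tensor products. For a finite complex $X$ the twisted $K$-theory is $K^G_*(C(X,\cA))$.

\begin{prop}\label{prop:bundles}
	Let $D=\sM\otimes\cO\otimes\bK_G$ and let $X$ be a finite $G$-complex. The space of isomorphisms between two $D$-bundles over $X$ is weakly equivalent to the space of isomorphisms between their twists. Every element of $\gl^1(X)$ comes from a $D$-bundle.
\end{prop}

\begin{proof}
	Every closed subgroup $H$ acts on the stable Kirchberg algebra $D$ by an isometrically shift-absorbing action in the sense of \cite{GS}. For such actions Kamikawa \cite{Kam} proves that the natural maps
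	\[
		\pi_0\Aut_H(D)\to KK^H_0(D,D)^\times\ ,\qquad \pi_m\Aut_H(D)\to KK^H_m(D,D)\quad(m\geq1)
	\]
	are isomorphisms. In $KK^H$ the algebra $D$ is the homotopy colimit of $\C\to\C\to\cdots$ along $[U]$, and $[U]$ acts invertibly on $K^H_*(D)$. So the Milnor sequence gives $KK_m^H(D,D)=K_m^H(D)$. This is the first claim for $X=G/H$.

	An $m$-simplex of isomorphisms is an isomorphism over $X\times\Delta^m$, so the comparison map is defined naturally in $X$. Both of its sides turn cell attachments into homotopy pullbacks, and the first claim follows by induction. For the second, suppose that a bundle realises the twist on a subcomplex. The twist on the next cell gives a trivialisation over the attaching sphere. Lift it to a trivialisation of the bundle and glue in a product bundle.
\end{proof}

\section{The classification of multiplicative twists}

\begin{definition}\label{def:mult}
	A twist $\tau\in\Tw(G)$ is \emph{primitive} if $\mu^*\tau=p_1^*\tau+p_2^*\tau$. We use the same word for elements of $\gl^1_T(T)$. Let $BG^\circ$ be the realisation of the simplicial $G$-space $k\mapsto(G^k)^\circ$. A \emph{multiplicative structure} on $\tau$ is a lift along
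	\[
		\widetilde{\gl}{}^2(BG^\circ)\to\widetilde{\gl}{}^2(\Sigma G^\circ)=\Tw(G)\ ,
	\]
	and $\tau$ is \emph{multiplicative} if it admits one.
\end{definition}

Unwinding the skeleta, a multiplicative structure provides a unital isomorphism $\sm$ as in \eqref{eqn:mult}, a homotopy between $\sm(\sm\otimes1)$ and $\sm(1\otimes\sm)$, a filling of the pentagon, and so on. If $\tau$ is locally trivial, all these data live over the spaces $G^k$ themselves, by Lemma~\ref{lem:cyclic}.

\subsection{The $K$-homology of the loop group}
Let $\cL$ be the group of polynomial loops in $G$ and $\Omega\subset\cL$ the subgroup of based loops. For every compact connected Lie group, polynomial and continuous based loops have the same weak homotopy type \cite[Sec.~8.6]{PS}. Applied to the identity components of centralisers, this shows that $\Omega\to\Omega G$ is a weak $G$-equivalence. Pointwise multiplication of loops is equivariantly homotopic to concatenation.

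Let $s_0,\dots,s_r$ be the simple reflections of the affine Weyl group $\Lambda\rtimes W$, and put $\Des(w)=\{i\mid\ell(ws_i)<\ell(w)\}$. For $\emptyset\neq I\subset\{0,\dots,r\}$ let $\xi_I$ be the barycentre of the face of the alcove with vertex set $I$, and let $G_I$ be the centraliser of $\exp\xi_I$. Conjugation by the path $s\mapsto\exp(s\xi_I)$ embeds $G_I$ into $\cL$. The spaces $\cF_I=\cL/G_I$ are the affine flag varieties. In particular
\[
	\cF_{\{0\}}=\Omega\ ,\qquad \cF:=\cF_{\{0,\dots,r\}}=\cL/T=\Omega\times G/T\ .
\]
The space $\cF_I$ has one Bruhat cell for each $w$ with $\Des(w)\subset I$, and this cell is a complex $T$-representation of dimension $\ell(w)$ \cite{Kum}. For $I'\subset I$ the projection $\cF_I\to\cF_{I'}$ maps the cell of $w$ homeomorphically onto the cell of $w$ if $\Des(w)\subset I'$. Otherwise it maps it to a cell of smaller dimension.

Each $\cF_I$ is exhausted by compact $G$-invariant unions $Y$ of Bruhat cells. For these, $KU_T^*(Y)$ is even and free of finite rank, so $KU_G^*(Y)$ is even and projective. The restriction maps are surjective. Hence
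\[
	M_I=K_0^G(\cF_I)=\colim_Y\Hom_R(KU_G^0(Y),R)
\]
is a projective $R$-module. Multiplication of loops makes $A=M_{\{0\}}$ an $R$-algebra with an augmentation $\epsilon\colon A\to R$, and makes each $M_I$ an $A$-module. The K\"unneth theorem and the Milnor sequence give
\begin{equation}\label{eqn:dual}
	K^0(\Omega^s)=\Hom_R(A^{\otimes s},R_S)\ ,\qquad K^1(\Omega^s)=0\ .
\end{equation}
The $T$-fixed points of $\Omega$ form the lattice $\Lambda$, and we write $x^\lambda$ for the class of $\lambda$. By the localisation theorem \cite{Seg},
\begin{equation}\label{eqn:loc}
	R(T)[\Lambda]\ \subset\ A_T:=R(T)\otimes_RA\ \subset\ \bF\otimes_RA=\bF[\Lambda]\ .
\end{equation}
In particular $A$ is commutative. Let $\Lev$ be the group of higher levels \eqref{eqn:level}.

\begin{lemma}\label{lem:levels}
	Evaluation on the elements $x^\lambda$ is a bijection from the $R$-algebra homomorphisms $A\to R_S$ onto $\Lev$.
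\end{lemma}

\begin{proof}
	Such a homomorphism is the same as a $W$-equivariant $R(T)$-algebra homomorphism $A_T\to R_S(T)$. By \eqref{eqn:loc}, these are the $W$-equivariant homomorphisms $\kappa\colon\Lambda\to R_S(T)^\times$ whose linear extension $\bF[\Lambda]\to\bF$ maps $A_T$ into $R_S(T)$.

	Let $W$ act diagonally on $\bF[\Lambda]$ and let $\Lambda$ act by multiplication, so that $s_0=x^{\theta^\vee}s_\theta$. Let $\alpha_1,\dots,\alpha_r$ be the simple roots, put $\alpha_0=-\theta$, and consider the Demazure operators
	\[
		\sD_i=(1-e^{\alpha_i})^{-1}(1-e^{\alpha_i}s_i)\ .
	\]
	The fundamental classes of the Bott--Samelson varieties span $A_T$ over $R(T)$. By the fixed point formula they are the elements $\sD_{i_1}\cdots\sD_{i_m}(x^0)$ \cite{KK,LSS}.

	The map $\kappa$ intertwines our action with the action on $\bF$ in which $W$ acts as usual and $s_0f=\kappa(\theta^\vee)s_\theta f$. For $f\in R_S(T)$ and any root $\alpha$ we have $s_\alpha f\equiv f$ modulo $1-e^\alpha$. So $\sD_1,\dots,\sD_r$ preserve $R_S(T)$, and the congruence in \eqref{eqn:level} implies that $\sD_0$ does too. Conversely, that congruence says precisely that $\kappa(\sD_0x^0)\in R_S(T)$.
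\end{proof}

We use the same letter for a level and for its homomorphism. The resolution in the next lemma is a relative of the complexes built from the alcove in \cite{Kit,Mei}.

\begin{lemma}\label{lem:Tor}
	The $A$-module $R$ has a resolution $M_\bullet$ of length $r$ by finitely generated projective $A$-modules. The $R$-module $Q=\Tor_1^A(R,R)$ is projective of rank $r$, and the shuffle product gives an isomorphism $\extp^*Q\cong\Tor^A_*(R,R)$.
\end{lemma}

\begin{proof}
	Let $M_p=\bigoplus_{|I|=p+1}M_I$, with the alternating sums of the projections as differentials. The $A$-module $K_0^G(\cF)=A\otimes_RK_0^G(G/T)$ is free of finite rank. The map $\pi\colon\cF\to\cF_I$ is a bundle with fibre the complex flag manifold $G_I/T$, so its Gysin map satisfies $\pi_!\pi^*=\mathrm{id}$ \cite{Ati}. It commutes with base change along $\Omega\times\cF_I\to\cF_I$. Dualising, $M_I$ is an $A$-linear summand of $K_0^G(\cF)$.

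	Exactness of $M_\bullet\to R$ may be checked after tensoring with $R(T)$, where we can filter by the dimension of the Bruhat cells. The associated graded complex has one summand for each $w$, consisting of a copy of $R(T)$ for every non-empty $I\supset\Des(w)$. For $w=1$ this is the chain complex of the $r$-simplex. For $w\neq1$ the set $\Des(w)$ is non-empty, and it is a proper subset because the affine Weyl group is infinite. The summand is then the total complex of a cube of isomorphisms of positive dimension, which is acyclic. This proves the first claim.

	Put $C_\bullet=R\otimes_AM_\bullet$, and let $R\to k$ be a homomorphism to a field. The resolution splits over $R$, so
	\[
		H_*(k\otimes_RC_\bullet)=\Tor_*^{k\otimes A}(k,k)=:H_*\ .
	\]
	For $k=\bF$ this is an exterior algebra on $r$ generators, by \eqref{eqn:loc}. By semicontinuity, $\dim H_1\geq r$ for every $k$.

	The bar construction makes $H_*$ a connected graded commutative Hopf algebra in which elements of degree one square to zero. The Hopf algebra map $\extp^*H_1\to H_*$ is injective on primitives, hence injective, and a connected Hopf algebra is free over any Hopf subalgebra \cite[3.9, 4.4]{MM}. Since $H_*$ vanishes above degree $r$, this forces $\dim H_1=r$ and $H_*=\extp^*H_1$.

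	The differentials of $C_\bullet$ therefore have constant rank over the reduced ring $R$. So its homology is projective and commutes with base change. The map $\extp^*Q\to\Tor^A_*(R,R)$ is an isomorphism over every residue field, hence an isomorphism.
\end{proof}

\subsection{The group of all twists}
The \emph{level} of $\tau\in\Tw(G^k)$ is its image under restriction and the edge homomorphism,
\[
	\Tw(G^k)\to\gl^1_T(T^k)\to H^1(T^k;R_S(T)^\times)=\Hom(\Lambda,R_S(T)^\times)^k\ .
\]
We fix the sign so that, for a $T$-automorphism $a$ of $D$, the bundle over $\R/\Z$ whose sections satisfy $f(x+1)=a(f(x))$ corresponds to the action of $a$ on $K_0^T(D)$. Put $P=\Hom_R(Q,R_S)$.

\begin{prop}\label{prop:all_twists}
	The level gives an exact sequence
	\[
		0\to N_k\to\Tw(G^k)\to\Lev^k\to0\ ,
	\]
	in which $N_k$ has a finite filtration with quotients $\extp^m(P^{\oplus k})$, $m=3,5,7,\dots$. This description is natural for based $G$-maps $G^k\to G^l$. The restriction $\Tw(G^k)\to\gl_T^1(T^k)$ is injective.
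\end{prop}

\begin{proof}
	Put $X=G^k$. The skeleta of $X^\circ$ give a natural, conditionally convergent spectral sequence
	\[
		E_1^{s,q}=\gl^q((\Omega X)^s)\ \Longrightarrow\ \gl^{s+q}(X^\circ)\ .
	\]
	The column $s=0$ splits off, and $E_2^{0,1}=0$. By \eqref{eqn:coeff} and \eqref{eqn:dual}, a row $q<0$ vanishes if $q$ is odd, and is dual to the bar complex of $A^{\otimes k}$ if $q$ is even. By Lemma~\ref{lem:Tor} this bar complex has projective homology $\extp^*(Q^{\oplus k})$. Hence
	\[
		E_2^{s,q}=\extp^s(P^{\oplus k})\qquad\text{for even }q<0\ .
	\]
	The group $E_2^{1,0}$ consists of the units $\Theta$ of $K^0(\Omega X)=\Hom_R(A^{\otimes k},R_S)$ with $\Theta(ab)=\Theta(a)\Theta(b)$. Every algebra homomorphism is such a unit, its inverse being its pull-back along the inversion of loops. So $E_2^{1,0}=\Lev^k$ by Lemma~\ref{lem:levels}.

	The corresponding spectral sequence for the trivial $T$-space $T^k=B\Lambda^k$ is, from $E_2$ on, the Atiyah--Hirzebruch spectral sequence for $\gl_T^*$. Its differentials vanish rationally and its rows $q<0$ are torsion-free. So no non-zero differential ends in these rows. For even $q<0$ the composite
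	\[
		E_2^{s,q}\to H^s(T^k;R_S(T))\to H^s(T^k;\bF)=\Ext^s_{\bF[\Lambda^k]}(\bF,\bF)
	\]
	is extension of scalars from $R_S$ to $\bF$, by \eqref{eqn:loc}. It is therefore injective. By induction on $j\geq2$, no non-zero $d_j$ ends in a row $q<0$ of the spectral sequence for $X$ either.

	In particular, no non-zero $d_j$ with $j\geq 2$ starts in total degree at most one. So the spectral sequence converges completely in degree one \cite[IX.5.4]{BK}, with $E_\infty=E_2$ there. This gives the exact sequence and the filtration. Restriction to $T^k$ is injective on each of the finitely many filtration quotients, hence injective.
\end{proof}

\subsection{Multiplicative twists}
Let $P'$ be a finitely generated projective module. The cosimplicial module $k\mapsto\extp^*(P'^{\oplus k})$, with cofaces given by the coproduct for which $P'$ is primitive, is the cobar construction of an exterior coalgebra. By Koszul duality its cohomology is the symmetric algebra on $P'$, where $P'$ has cosimplicial and exterior degree one. Hence
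\begin{equation}\label{eqn:Koszul}
	H^k\left(\extp^m(P'^{\oplus\bullet})\right)=0\qquad\text{for }k\neq m\ .
\end{equation}

\begin{theorem}\label{thm:classification}
	Let $G$ be compact, simple and simply connected, and let $S\subset R(G)\setminus\{0\}$ be multiplicative. For $\tau\in\Tw(G)$ the following are equivalent:
	\begin{enumerate}[a)]
		\item $\tau$ is multiplicative,
		\item $\tau$ is primitive,
		\item the restriction of $\tau$ to $T$ is primitive in $\gl^1_T(T)$.
	\end{enumerate}
	The level is an isomorphism from the group of multiplicative twists onto $\Lev$.
\end{theorem}

\begin{proof}
	Clearly a) implies b) and b) implies c). The injectivity in Prop.~\ref{prop:all_twists} for $k=2$ shows that c) implies b).

	Let $\tau$ be primitive, and let $B_k$ be the $k$th simplicial skeleton of $BG^\circ$. We extend the class $\tau$ on $B_1=\Sigma G^\circ$ step by step. The obstruction to extending a class from $B_{k-1}$ to $B_k$ is a normalised $k$-cocycle of the cosimplicial group $\gl^{3-k}((G^\bullet)^\circ)$. It can be altered by any coboundary without changing the class on $B_{k-2}$. For $k=2$ it is $p_1^*\tau+p_2^*\tau-\mu^*\tau=0$. By Lemma~\ref{lem:cyclic} and the Milnor sequence, a) will follow from
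	\begin{equation}\label{eqn:obstruction}
		H^k\left(\gl^{3-k}(G^\bullet)\right)=0\qquad\text{for }k\geq3\ .
	\end{equation}

	By Brylinski and Zhang \cite{BZ}, $KU_G^*(G)$ is the exterior algebra over $R$ on the $r$ odd classes defined by the fundamental representations $G\to U(N)$. These classes are primitive. With $P'=R_S^r$, the K\"unneth theorem gives
	\[
		K^q(G^\bullet)=\bigoplus_{m\equiv q\ (2)}\extp^m(P'^{\oplus\bullet})\ .
	\]
	Since $3-k\not\equiv k\pmod 2$, equations \eqref{eqn:coeff} and \eqref{eqn:Koszul} give \eqref{eqn:obstruction} for $k>3$. For $k=3$, filter $K^0(G^\bullet)^\times$ by exterior degree. The filtration is finite in each cosimplicial degree. Its quotients are the constant group $R_S^\times$ and the groups $\extp^{m}(P'^{\oplus\bullet})$ with $m\geq2$ even. None of these has cohomology in degree three. So b) implies a).

	The primitive twists form the group $H^1(\Tw(G^\bullet))$, and Prop.~\ref{prop:all_twists} gives an exact sequence of cosimplicial groups
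	\[
		0\to N_\bullet\to\Tw(G^\bullet)\to\Lev^\bullet\to0\ .
	\]
	As $\mu$ restricts to the identity on both axes, it induces the diagonal on $\Lev$ and on $P$. Thus $H^1(\Lev^\bullet)=\Lev$, and \eqref{eqn:Koszul} applies to the filtration quotients of $N_\bullet$. These have $m\geq3$, so $H^1(N_\bullet)=H^2(N_\bullet)=0$. The long exact sequence finishes the proof.
\end{proof}

In particular $\Tw(G)\cong\Lev\oplus N_1$, so all twists are multiplicative if and only if $r\leq2$. We do not claim that the multiplicative structure on a given twist is unique.

\begin{corollary}\label{cor:classical}
	For $S=\{1\}$ the multiplicative twists are exactly the equivariant gerbes, classified by $H^3_G(G;\Z)\cong\Z$.
\end{corollary}

\begin{proof}
	The units of $R(T)$ are the elements $\pm e^\nu$. By $W$-equivariance a level has the form $\kappa(\lambda)=\varepsilon(\lambda)e^{m\langle\lambda,\cdot\rangle}$, where $\langle\cdot,\cdot\rangle$ is the basic inner product, $m\in\Q$, and $\varepsilon$ is an invariant sign character. The congruence says $\varepsilon(\theta^\vee)e^{m\theta}\equiv1$ modulo $1-e^\theta$, so $m\in\Z$ and $\varepsilon(\theta^\vee)=1$. The orbit of $\theta^\vee$ generates $\Lambda$, so $\varepsilon=1$. This is the level of the $m$th power of the basic gerbe \cite{Mei}, which is primitive.
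\end{proof}

Lemma~\ref{lem:loc_triv} and Prop.~\ref{prop:bundles} turn the theorem into a statement about operator algebras.

\begin{corollary}
	Let $G$ be $SU(n)$ or $Sp(n)$, and let $D=\sM\otimes\cO\otimes\bK_G$ as in Sec.~\ref{subsec:bundles}. The isomorphism classes of $D$-bundles $\cA\to G$ with $p_1^*\cA\otimes p_2^*\cA\cong\mu^*\cA$ correspond bijectively to the higher levels. \qed
\end{corollary}

\begin{example}
	Let $f\neq0$ be an integral Laurent polynomial, and let $\nu$ run through the non-zero weights of a representation of $G$, with multiplicities. If $S$ contains $\prod_\nu f(e^\nu)$, then $\kappa(\lambda)=\prod_\nu f(e^\nu)^{\nu(\lambda)}$ is a level. The congruence follows by pairing $\nu$ with $s_\theta\nu$. So every $G$ has non-classical multiplicative twists. For $f(t)=1-t^{-1}$ these levels are the Euler sections of \cite{Tel3} with trivial mass parameter.
\end{example}

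\section{Exponential functor twists}
In this section $G=SU(n)$, the torus $T$ is diagonal with characters $t_1,\dots,t_n$, and $\Lambda=\{\lambda\in\Z^n\mid\sum\lambda_i=0\}$. An \emph{exponential functor} \cite{Pen,EP1} is a continuous functor $F$ on finite-dimensional Hilbert spaces and unitaries, together with natural unitaries $F(E\oplus E')\cong F(E)\otimes F(E')$ and $F(0)\cong\C$ that are associative and unital. No symmetry is assumed. Let $F(t)\neq 0$ be the character of the circle representation $F(\C)$. We use Sec.~\ref{subsec:bundles} with $U=F(\C^n)$, whose character is $\prod_iF(t_i)$.

\subsection{The Fell bundle}
Put $e(a)=\exp(2\pi ia)$. If $a\leq c$ and neither $e(a)$ nor $e(c)$ is an eigenvalue of $g\in G$, form the external direct sum
\[
	E_g(a,c)=\bigoplus_{a<y<c}\Eig(g,e(y))\ .
\]
These spaces form equivariant vector bundles. They satisfy $E_g(a,c')=E_g(a,c)\oplus E_g(c,c')$ and $E_g(a,a+1)=\C^n$.

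Let $\cG$ be the groupoid of triples $(g,a,b)\in G\times(0,1)^2$ for which $e(a)$ and $e(b)$ are not eigenvalues of $g$, with $(g,a,b)(g,b,b')=(g,a,b')$. Define $\cE_{(g,a,b)}$ as the completion of
\begin{equation}\label{eqn:Fell}
	\colim_{c\to\infty}\Hom\bigl(F(E_g(b,c)),F(E_g(a,c))\bigr)\ .
\end{equation}
The connecting maps tensor on the right with the identity of $F(E_g(c,c'))$. They are isometric, and they are compatible because $F$ is associative. Since $c$ can be held constant near any given $g$, the local sections at finite stages make $\cE$ a Banach bundle. Composition and adjoints are continuous at each stage, and they make $\cE\to\cG$ a saturated $G$-equivariant Fell bundle. Taking $c=b+m$ with $m\in\Z$ shows that
\begin{equation}\label{eqn:fibre}
	\cE_{(g,a,b)}=F(E_g(a,b))\otimes\sM\qquad\text{for }a\leq b\ .
\end{equation}

\begin{remark}\label{rem:order}
	The right Hilbert modules \eqref{eqn:fibre} are those of \cite[Sec.~3.2]{EP1}. The left action there decomposes $F(\C^n)$ with the eigenspaces listed starting from the eigenvalue $1$, whereas \eqref{eqn:Fell} lists them starting from $e(a)$. The two conventions agree if $F$ is symmetric. In general the first one jumps when an eigenvalue crosses $1$. For example, let $F=\extp^*$ and $g=\mathrm{diag}(e^{i\varepsilon},i,-ie^{-i\varepsilon})$. The creation operator of the second coordinate line then sends $e_1$ to $e_1\wedge e_2$ for small $\varepsilon\geq0$, and to $e_2\wedge e_1$ for small $\varepsilon<0$. We therefore use \eqref{eqn:Fell}. The $K$-theory computations of \cite{EP1} depend only on the right modules and are not affected.
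\end{remark}

The $C^*$-algebra $C^*(\cE)$ is a $C(G)$-algebra. Over a closed invariant set on which some $e(a)$ is never an eigenvalue, it is equivariantly Morita equivalent to the trivial field with fibre $\sM$ \cite[Lem.~4.3]{EP1}. For compact groups, an equivariant Morita equivalence gives an equivariant isomorphism after tensoring with $\bK_G$ \cite{MP}. So $C^*(\cE)\otimes\bK_G$ is the section algebra of an $\sM\otimes\bK_G$-bundle $\cA_F$. Let $\tau_F\in\gl^1(G)$ be its twist.

\subsection{Restriction to the maximal torus}
Let $L_1,\dots,L_n$ be the coordinate lines. For $k\leq l$ in $\Z^n$, ordered componentwise, put
\[
	E(k,l)=\bigoplus_{i=1}^n\ \bigoplus_{k_i\leq j<l_i}L_i\ .
\]
Let $\sB$ be the inductive limit of the matrix algebras $\End\bigl(\bigoplus_{k\in N}F(E(k,l))\bigr)$ over finite sets $N\subset\Z^n$ and upper bounds $l$ of $N$. Enlarging $N$ includes a corner, and enlarging $l$ to $l'$ tensors with the identity of $F(E(l,l'))$.

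The $T$-algebra $\sB$ contains full invariant projections $p_k$, $k\in\Z^n$, with $p_0\sB p_0=\sM$. Translation of the indices defines an action $\beta$ of $\Z^n$ on $\sB$ that commutes with $T$ and satisfies $\beta_\lambda(p_k)=p_{k-\lambda}$. Since $p_k\sB\cong F(E(k,l))\otimes p_l\sB$, the automorphism $\beta_\lambda$ acts on $K_0^T(\sB)=R_S(T)[p_0]$ as multiplication by
\[
	\kappa_F(\lambda)=\prod_{i=1}^nF(t_i)^{\lambda_i}\ .
\]
The \emph{flat bundle} of $(\sB,\beta)$ is the bundle over $T=\liet/\Lambda$ whose sections are the maps $f\colon\liet\to\sB$ with $f(x+\lambda)=\beta_\lambda f(x)$.

\begin{lemma}\label{lem:flat}
	The restriction of $\tau_F$ to $T$ is the twist of the flat bundle of $(\sB,\beta)$. In particular, $\tau_F$ has level $\kappa_F$.
\end{lemma}

\begin{proof}
	Let $x\in\liet\subset\R^n$ and $g=\mathrm{diag}(e(x_i))$, and put $k_i(x,a)=\lceil a-x_i\rceil$. Then $E_g(a,c)=E(k(x,a),k(x,c))$, and therefore
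	\[
		\cE_{(g,a,b)}=p_{k(x,a)}\,\sB\,p_{k(x,b)}\ .
	\]
	This identification respects products, adjoints and the $T$-action. Replacing $x$ by $x+\lambda$ changes it by $\beta_\lambda$.

	Sections of $\cE$ over $T$ are thus $\sB$-valued integral kernels on $(0,1)$. In this way the restriction of $C^*(\cE)$ to $T$ becomes a corner in the section algebra of the flat bundle of $\sB\otimes\bK(L^2(0,1))$. The corner is cut out by the strictly continuous family of projections that multiply by $a\mapsto p_{k(x,a)}$. It is full and invariant, so its inclusion induces an isomorphism of twists.
\end{proof}

Fix a basis $\lambda_1,\dots,\lambda_r$ of $\Lambda$, and let $\pr_j\colon T\to S^1$ be the corresponding coordinates.

\begin{lemma}\label{lem:trace}
	The restriction of $\tau_F$ to $T$ is a sum of twists pulled back along the maps $\pr_j$.
\end{lemma}

\begin{proof}
	Let $\lambda=\sum m_j\lambda_j$ act on $\sC=\sB^{\otimes(r+1)}$ by
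	\[
		\gamma_\lambda=\beta_\lambda\otimes\beta_{-m_1\lambda_1}\otimes\dots\otimes\beta_{-m_r\lambda_r}\ .
	\]
	The twist $\sigma$ of the flat bundle of $(\sC,\gamma)$ differs from $\tau_F|_T$ by a sum of the required kind. We show that $\sigma=0$. By construction $\gamma$ acts trivially on $K_0^T(\sC)=R_S(T)$.

	\emph{Step 1.} Put $\sC'=\sC\rtimes T$. We claim that $K_0(\sC')\to K_0(\sC'\rtimes\Lambda)$ is injective. The algebra $\sC'$ is AF and Morita equivalent to $\sM\rtimes T$. Its positive cone consists of the fractions $f/[U]^m$ with $f$ the character of a representation. Evaluation at a positive diagonal matrix $s\in SL_n(\C)$ is therefore a positive homomorphism $K_0(\sC')\to\R$. On an AF-algebra such a homomorphism is induced by a unique densely defined lower semicontinuous trace. By uniqueness this trace is $\Lambda$-invariant. Composing it with the conditional expectation gives a densely defined lower semicontinuous trace on $\sC'\rtimes\Lambda$. The latter algebra has an approximate unit of projections, so evaluation at $s$ factors through $K_0(\sC'\rtimes\Lambda)$. These evaluations separate the elements of $R_S(T)$, which proves the claim.

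	\emph{Step 2.} Give $T=(S^1)^r$ the product cell structure, with open top cell $O\subset\liet$. We claim that extension by zero, $K_*(C_0(O,\sC'))\to K_T^{\sigma+*}(T)$, is injective. By Green's imprimitivity theorem it is the composite
	\[
		K_*(C_0(O,\sC'))\cong K_*(C_0(\liet,\sC'))\to K_*(C_0(\liet,\sC')\rtimes\Lambda)\ .
	\]
	Follow this by the descent of the Dirac class in $KK_r^\Lambda(C_0(\liet),\C)$. Descent is compatible with the inclusions of the coefficient algebras. So the result is the Bott isomorphism followed by the map of Step~1, and it is injective.

	\emph{Step 3.} Since $\sigma$ has trivial monodromy, its Atiyah--Hirzebruch spectral sequence has $H^*(T;R_S(T))$ in the even rows of $E_2$. It is a module over the untwisted spectral sequence, which collapses. Suppose that $d_m$ is the first non-zero differential. Then $d_m(y)=\pm y\cdot d_m(1)$, so $d_m(1)\neq0$. By Poincar\'e duality on $T$ there is a $y$ for which $d_m(y)$ is a non-zero element of $H^r(T;R_S(T))$. This contradicts Step~2. Hence $1$ survives, and any class representing it is a Thom class.
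\end{proof}

\subsection{The multiplicative structure}

\begin{theorem}\label{thm:exp}
	For every $n\geq 2$ and every exponential functor $F$, the twist $\tau_F$ is the multiplicative twist of level $\kappa_F$. For $\cA=\cA_F\otimes\cO$ there is a $G$-equivariant isomorphism of $C^*$-algebra bundles over $G\times G$,
	\[
		\sm\colon\cA_g\otimes\cA_h\to\cA_{gh}\ ,
	\]
	that is associative up to coherent homotopies through such isomorphisms. Up to equivariant isomorphism, $\cA$ depends only on the character $F(t)$.
\end{theorem}

\begin{proof}
	Every $\sigma\in\gl^1_T(S^1)$ is primitive. Indeed, $\mu^*\sigma-p_1^*\sigma-p_2^*\sigma$ vanishes on $S^1\vee S^1$, and $\widetilde{\gl}{}^1_T(S^2)=K_T^{-1}(\pt)=0$. The maps $\pr_j$ are homomorphisms, so $\tau_F|_T$ is primitive by Lemma~\ref{lem:trace}. The first claim follows from Thm.~\ref{thm:classification} and Lemma~\ref{lem:flat}. By Lemma~\ref{lem:cyclic} the multiplicative structure is defined over the finite complexes $G^k$, and Prop.~\ref{prop:bundles} lifts it to the bundles. Finally, both $U$ and $\kappa_F$ are determined by $F(t)$.
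\end{proof}

\begin{remark}
	For the graded symmetric functors of \cite{EP2}, the analogue of Lemma~\ref{lem:trace} is proved there by an explicit tensor product decomposition. As $\KS^G$ is defined for graded algebras, Thm.~\ref{thm:classification} applies to those twists too. The decomposition uses the symmetry of $F$, which the trace argument avoids.
\end{remark}

\section{The Pontryagin ring and the field theory}
We return to general $G$. Fix $\tau\in\Tw(G)$ with a multiplicative structure and level $\kappa$.

\subsection{The ring structure}
The manifold $G$ has a bi-invariant spin structure, and all Gysin maps below are formed with spin structures. We define the \emph{Pontryagin product} on $K^{\tau+\dim G}(G)$ by
\[
	y\star y'=\mu_!\,\sm(y\boxtimes y')\ .
\]
Here Lemma~\ref{lem:cyclic} identifies the $\mu^*\tau$-twisted groups of $(G^2)^\circ$ and of $G^2\times_GG^\circ$. The product is $R_S$-bilinear. Let $\iota$ be the inclusion of $1\in G$. Since $\sm$ is unital and $\mu\circ(\iota\times\mathrm{id})=\mathrm{id}$, we have $\iota_!(1)\star y=y$ with the usual orientations.

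Let $J_\kappa\subset R_S$ be the ideal generated by $\kappa(\ker\epsilon)$, and put $\sw=\prod_\alpha(1-e^\alpha)$, the product being over all roots. By \eqref{eqn:loc}, $J_\kappa R_S(T)$ contains the elements $\kappa(\lambda)-1$. These generate it once $\sw$ is inverted, since $A_T[\sw^{-1}]=R(T)[\sw^{-1}][\Lambda]$ by the proof of Lemma~\ref{lem:levels}. So every complex point of $R_S/J_\kappa$ comes from a solution $t\in T_\C$ of
\begin{equation}\label{eqn:Bethe}
	s(t)\neq0\quad(s\in S)\ ,\qquad\kappa(\lambda)(t)=1\quad(\lambda\in\Lambda)\ ,
\end{equation}
and every solution that is regular, meaning $\sw(t)\neq0$, gives such a point.

\begin{theorem}\label{thm:ring}
	Suppose that every prime containing $J_\kappa$ has height at least $r$. Then $K^{\tau+\dim G+1}(G)=0$, and $\iota_!$ induces an isomorphism of rings
	\[
		R_S/J_\kappa\ \cong\ \bigl(K^{\tau+\dim G}(G),\star\bigr)\ .
	\]
	This ring is Gorenstein.
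\end{theorem}

\begin{proof}
	Consider the spectral sequence of the skeleta of $G^\circ$ for $K^{\tau+*}$. Trivialise $\tau$ over $(\Omega G)^s$ at the zeroth vertex. The zeroth face map changes this trivialisation by $\kappa^{\pm1}\in K^0(\Omega G)$. The sign is immaterial, because inversion of loops preserves $\ker\epsilon$. So the odd rows vanish, and the even rows of $E_2$ are $\Ext^*_A(R,R_\kappa)$, where $R_\kappa$ denotes $R_S$ with $A$ acting through this character.

	The complex $C_\bullet=R_\kappa\otimes_AM_\bullet$ consists of finitely generated projective $R_S$-modules and has length $r$. Its dual computes $\Ext_A^*(R,R_\kappa)$. The homology of both complexes is annihilated by $J_\kappa$, which has grade at least $r$. By the acyclicity lemma \cite{PSz}, both are resolutions. Thus $C_\bullet$ resolves $R_S/J_\kappa$, and the spectral sequence is concentrated in the column $r\equiv\dim G\pmod2$. With $V=K^{\tau+\dim G}(G)$ we obtain
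	\begin{equation}\label{eqn:bidual}
		V=\Ext^r_{R_S}(R_S/J_\kappa,R_S)\ ,\qquad R_S/J_\kappa=\Ext^r_{R_S}(V,R_S)\ .
	\end{equation}
	In particular, the annihilator of $V$ is $J_\kappa$.

	Let $k$ be the residue field of a prime containing $J_\kappa$. Then $A$ acts on $k$ through $\epsilon$, so $V\otimes k=\Ext^r_A(R,k)$ is one-dimensional by Lemma~\ref{lem:Tor}. It is therefore spanned by the unit of $\star$. By Nakayama's lemma $\iota_!\colon R_S\to V$ is onto. It is multiplicative because $\star$ is bilinear. Finally, \eqref{eqn:bidual} now says that the Cohen--Macaulay ring $R_S/J_\kappa$ is its own canonical module.
\end{proof}

\subsection{The Frobenius structure and the Verlinde formula}
Assume now that $S$ is generated by a representation and that $\tau$ is locally trivial. The second condition is automatic for $SU(n)$ and $Sp(n)$. Let $\cA$ be the bundle given by Prop.~\ref{prop:bundles}, with multiplication $\sm$. Let $\fA$ be its section algebra, and regard $\fB=\fA\otimes\fA$ as a $G\times G$-algebra.

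Let $\Bbbk\subset\Q$ be a subring such that
\[
	V=\Bbbk\otimes R_S/J_\kappa\quad\text{is free of finite rank over }\Bbbk\ .
\]
In this subsection all $K$-groups are tensored with $\Bbbk$. The hypothesis of Thm.~\ref{thm:ring} holds after adding to $S$ the integers invertible in $\Bbbk$. So $K_*^G(\fA)$ equals $V$, placed in degree $\dim G$. The algebra $\fA\rtimes G$ is in the bootstrap class, as one sees from the faces of the alcove. Hence $K^{G\times G}_*(\fB)$ equals $V\otimes_\Bbbk V$, placed in even degree.

Push-forward along the spin manifold $(G\times G)/G\cong G$ defines the Dirac induction
\[
	\ind\colon K_q^G(\fB)=K_q^{G\times G}(C(G)\otimes\fB)\to K^{G\times G}_{q+\dim G}(\fB)\ .
\]
We define the \emph{coproduct} by $\delta=\ind\circ\,\sm^{-1}\circ\mu^*\colon V\to V\otimes V$. Thus $\star$ and $\delta$ are the two pull-push operations through $(G\times G)/G$, where now $G$ acts by conjugation. This quotient is the stack of flat connections on a pair of pants. The \emph{handle element} $\sh\in V$ is the image of $\delta(1)$ under the product. For a basis $\lambda_1,\dots,\lambda_r$ of $\Lambda$ let $\partial_i$ be the derivation with $\partial_ie^\nu=\nu(\lambda_i)e^\nu$, and put $\kappa_j=\kappa(\lambda_j)$.

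\begin{theorem}\label{thm:TFT}
	Under these assumptions the following hold.
	\begin{enumerate}[a)]
		\item The operations $\star$ and $\delta$ make $V$ a commutative Frobenius algebra over $\Bbbk$. They therefore define a two-dimensional topological field theory \cite{Abr}.
		\item For a choice of orientation in $\ind$ that depends only on $G$,
		\[
			\sh=\frac{\det\left(\partial_i\kappa_j/\kappa_j\right)_{i,j}}{\prod_\alpha(1-e^\alpha)}\qquad\text{in }V\otimes_RR(T)[\sw^{-1}]\ .
		\]
	\end{enumerate}
	In particular, if all complex points of $V$ are regular, then the partition function in genus $g\geq1$ is $\sum_t\sh(t)^{g-1}$. The sum runs over the $W$-orbits of regular solutions of \eqref{eqn:Bethe}, counted with multiplicity.
\end{theorem}

\begin{proof}
	a) We compute the image of $\ind$ in two ways. The isomorphism $\sm$, the shear $(g,h)\mapsto(g,gh)$ and the K\"unneth formula give
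	\begin{equation}\label{eqn:shear}
		K_*^G(\fB)\cong KU_G^*(G)\otimes_RV\ ,
	\end{equation}
	spanned by the classes $p_1^*\omega\cdot\sm^{-1}\mu^*y$. Up to sign, $\ind$ is linear over $KU^*_{G\times G}(G\times G)$, where the action is by conjugation. The odd generators of $KU_G^*(G)$ act by zero on $V\otimes V$ for reasons of degree. So the image of $\ind$ is $V\cdot\delta(1)$. Linearity also gives $\delta(a)=(a\otimes1)\delta(1)=(1\otimes a)\delta(1)$.

	On the other hand, Poincar\'e duality identifies $K^G_*(\fB)$ with $KK^{G\times G}_{*+\dim G}(C(G),\fB)$, and $\ind$ with composition with $\C\to C(G)$. Here $G\times G$ acts on $G$ by translations, so that $K_*^{G\times G}(C(G))=R$. The universal coefficient spectral sequence \cite{RS} for the simply connected group $G\times G$ reads
	\[
		\Ext^s_{R\otimes R}(R,V\otimes V)\ \Longrightarrow\ KK_*^{G\times G}(C(G),\fB)\ ,
	\]
	and $\ind$ is its edge map to $\Hom_{R\otimes R}(R,V\otimes V)$. Since $R$ is a polynomial ring in $r$ variables and $V$ is flat over $\Bbbk$,
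	\[
		\Ext^s_{R\otimes R}(R,V\otimes V)\cong\Tor^{\Bbbk\otimes R}_{r-s}(V,V)=H_{r-s}(V\otimes_AM_\bullet)=V\otimes_R\extp^{r-s}Q\ .
	\]
	The middle equality uses the resolution $C_\bullet$ from the previous proof. The last one follows from Lemma~\ref{lem:Tor}, as $A$ acts on $V$ through $\epsilon$. So $E_2$ is free over $\Bbbk$ of total rank $2^r\operatorname{rank}V$. By \eqref{eqn:shear} the abutment has the same rank, and all differentials vanish. The image of $\ind$ is therefore all of
	\[
		\Hom_{R\otimes R}(R,V\otimes V)=\Hom_V(V^*,V)\ ,\qquad V^*=\Hom_\Bbbk(V,\Bbbk)\ .
	\]

	Hence $\delta(1)$ generates $\Hom_V(V^*,V)$. As $V$ is Gorenstein, $V^*$ is an invertible $V$-module, and so $\delta(1)\colon V^*\to V$ is an isomorphism. The preimage $\tr$ of $1$ is a non-degenerate trace whose associated coproduct is $\delta$.

	b) All signs $\pm$ below depend only on $G$ and the orientation conventions. By transversality, $\mu^*\iota_!(1)$ is the push-forward of $1$ along $g\mapsto(g,g^{-1})$. The restriction of $\ind(y)$ to the diagonal subgroup is the integral over $h\in G$ of the family $(h,1)\cdot y$. Therefore $\sh=\pm\Phi_!(u)$, where $\Phi(h,g)=hgh^{-1}g^{-1}$ and $u\in K^{\Phi^*\tau}(G\times G)$ is the Thom class of the trivialisation
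	\[
		\cA_1\xrightarrow{\ \sm^{-1}}\cA_g\otimes\cA_{g^{-1}}\xrightarrow{\ h\otimes1\ }\cA_{hgh^{-1}}\otimes\cA_{g^{-1}}\xrightarrow{\ \sm\ }\cA_{\Phi(h,g)}\ .
	\]

	Restrict the equivariance to $T$ and invert $\sw$. Stabilisers of points outside $T\times T$ consist of singular elements, so $\sw$ vanishes on them and the localisation theorem applies. On $T\times T$ the map $\Phi$ is constant, and the normal bundle is trivial with spin Euler class $\pm\sw$. Hence
	\begin{equation}\label{eqn:integral}
		\sh=\pm\,\sw^{-1}\int_{T\times T}u\ .
	\end{equation}

	Over $T\times T$ the two occurrences of $\sm$ are inverse to each other. So $u\in K_T^0(T\times T)^\times$ is the unit that describes the automorphism $h$ of $\cA_g$. Iterating $\sm$ identifies $\cA|_T$ with the tensor product of the pull-backs of its restrictions to the $r$ coordinate circles. Accordingly $u=\prod_ju_j$ with $u_j\in K_T^0(T\times S^1)^\times$. The bundle on the $j$th circle is the mapping torus of a $T$-automorphism $a_j$ of $D$ that acts on $K_0^T(D)$ by $\kappa_j$. Let $z$ generate the odd $K$-group of the circle. Every $h$ fixes the invariant projection $p$ that generates $K_0^T(D)$, so $u_j=1+zv_j$ for some $v_j\in K_T^{-1}(T)$.

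	The commuting automorphisms $h$ and $a_j$ of the product bundle $T\times D$ define a bundle over $T\times S^1\times S^1$. The component of its twist in the summand $\gl_T^{-1}(T)=K_T^{-1}(T)$ is $\pm v_j$. We compute this component again by clutching with $h$ first. That produces the bundle $\mathcal P\times_TD$ over $T\times S^1$, where $\mathcal P$ is the principal $T$-bundle with clutching function $h$. The projection $p$ gives a Thom class for it.

	The map $K_0^T(D)\to K_0^T(C(T\times S^1,\mathcal P\times_TD))$ commutes with $a_j$. It is semilinear for the homomorphism $\psi$ that sends a character to the associated equivariant line bundle. If $y_1,\dots,y_r$ are the standard odd generators for $T$, then $\psi(e^\nu)=e^\nu(1\pm z\sum_i\nu(\lambda_i)y_i)$. Since $z^2=0$, it follows that $a_j$ acts by the unit
	\[
		\psi(\kappa_j)=\kappa_j\Bigl(1\pm z\sum\nolimits_iy_i\,\partial_i\kappa_j/\kappa_j\Bigr)\ .
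	\]
	Hence $v_j=\pm\sum_iy_i\,\partial_i\kappa_j/\kappa_j$. The integral in \eqref{eqn:integral} extracts the top coefficient of $\prod_j(1+z_jv_j)$, which is $\pm\det(\partial_i\kappa_j/\kappa_j)$. Reversing the orientation in $\ind$ changes the sign of $\sh$, and b) follows.

	In any commutative Frobenius algebra, the partition function $\tr(\sh^g)$ equals the trace of multiplication by $\sh^{g-1}$. This gives the last claim.
\end{proof}

\subsection{Explicit computations for $SU(n)$}\label{subsec:examples}
Let $F$ be an exponential functor whose character $F(t)$ is a non-constant polynomial. The equations \eqref{eqn:Bethe} become
\[
	F(t_1)=\dots=F(t_n)\neq0\ ,\qquad t_1\cdots t_n=1\ .
\]
They have finitely many solutions. Otherwise there would be a sequence of solutions with some $t_i\to\infty$ and some $t_j\to0$, which is incompatible with $F(t_i)=F(t_j)$. So Thms.~\ref{thm:ring} and~\ref{thm:TFT} apply over $\Q$ for every $n$, and the handle element is
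\[
	\sh=\frac{\sum_i\prod_{j\neq i}t_jF'(t_j)/F(t_j)}{\prod_{i\neq j}(1-t_i/t_j)}\ .
\]
For $n=2$, Thm.~\ref{thm:ring} applies integrally as soon as $F(t)\neq F(t^{-1})$. The ideal $J_\kappa$ is the annihilator of the $K$-group, so it agrees with the ideal $J_F$ of \cite[Thm.~5.3]{EP1} and, rationally, with that of \cite[Thm.~5.16]{EP1}. The ring structures found there are therefore Pontryagin products.

\begin{example}
	Let $G=SU(2)$ and $F=(\extp^*)^{\otimes k}$. Then $\kappa_F(\theta^\vee)=(1+t)^k/(1+t^{-1})^k=t^k$, whereas the basic gerbe has level $t^2$. By Thm.~\ref{thm:classification}, the exterior algebra twist is a square root of the basic gerbe in localised $K$-theory. For $k=5$ the ring is $\Z[x]/(x^2-x-1)$ with $x=-t-t^{-1}$ \cite[Cor.~5.7]{EP1}, so we may take $\Bbbk=\Z$. We find
	\[
		\sh=\frac{5}{4-x^2}=2+x=1+x^2\ ,
	\]
	which is the handle element of the Yang--Lee fusion rules. So the twist recovers the Yang--Lee field theory in dimension two, and not only its ring.
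\end{example}

\begin{example}\label{ex:SU3}
	Let $G=SU(3)$ and $F=(\extp^*)^{\otimes4}$. Let $v$ be a root of the irreducible polynomial $v^3+4v^2+6v+5$, so that $(1+v)^4=1-v$. The polynomial $(1+t)^4-(1-v)$ has four distinct roots $v,t_1,t_2,t_3$, with product $v$ and sum $-4$. Hence $(t_1,t_2,t_3)$ is a regular solution of \eqref{eqn:Bethe}. The corresponding character of the Pontryagin ring sends the standard representation to $-4-v$.

	The cubic has discriminant $-83$, so $\Q(v)$ is not normal and lies in no cyclotomic field. On the other hand, every character of the Grothendieck ring of a complex fusion category takes cyclotomic values \cite[Thm.~8.51]{ENO}. So even rationally, this Pontryagin ring is not a quotient of the Grothendieck ring of any such category.
\end{example}

\end{document}
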